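# Weighted counting of solutions to sparse systems of equations: the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the set of 0-1 solutions of a homogeneous linear system with at most $r\ge 3$ variables in each equation, and let $w(X)$ be the generating function of $X$ at complex weights $w_1,\dots,w_n$. Barvinok and Regts proved that $w(X)\neq0$ if all $|w_j|\le 0.46/(r\sqrt c)$, where $c$ bounds the number of equations containing a variable. We prove that $|w_j|\le 1/(r-1)$ suffices for all $c$, and that this radius is exact for every $r\ge3$ and $c\ge2$. It is also the computational threshold. On the whole closed polydisc, a randomized algorithm approximates $w(X)$ in polynomial time, with an exponent independent of $r$ and $c$, while for any common weight of larger modulus approximation is NP-hard. For linear codes over $\mathbb Z/\kappa\mathbb Z$ we find the zero-free radius up to an absolute constant factor, and for $\kappa=2$ we find it exactly.

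## 1. The threshold for weighted counting of 0-1 vectors

**(1.1) The weight of a solution set.** We write $[n]=\{1,\dots,n\}$. For complex *weights* $w_1,\dots,w_n$ and a set $X\subset\{0,1\}^n$, let

$$w(X)=\sum_{(\xi_1,\dots,\xi_n)\in X}\ \prod_{j:\ \xi_j\ne0}w_j. \tag{1.1.1}$$

Our main result determines the largest polydisc on which this polynomial has no zeros, when $X$ is defined by sparse homogeneous equations.

**(1.2) Theorem.** *Let $r\ge3$. For an $m\times n$ integer matrix $A$ with at most $r$ non-zero entries in each row, let*
$$X=\{x\in\{0,1\}^n:\ Ax=0\}.$$

1. *If $|w_j|\le \dfrac1{r-1}$ for $j=1,\dots,n$, then*
$$|w(X)|\ \ge\ \prod_{j=1}^n(1-|w_j|)\ >\ 0.$$
2. *For every $\rho>\dfrac1{r-1}$ there is such a matrix $A$, with entries $0,\pm1$ and at most two non-zero entries in each column, for which $w(X)=0$ at some point $w_1=\dots=w_n=\omega$ with $|\omega|<\rho$.*

For $r=2$ the same proof gives $w(X)\ne0$ when all $|w_j|<1$, and the equation $\xi_1=\xi_2$ shows that this is optimal.

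Let $c$ bound the number of non-zero entries in a column of $A$. Theorem 1.2 of Barvinok and Regts [BR19] gives the radius $0.46/(r\sqrt c)$. Casel et al. [C+22] treated the problem by cluster expansions and obtained bounds that are weaker in general, though better for some special systems. Barvinok [Ba24] extended the method of [BR19] to general Lipschitz interactions and showed that the square root is necessary in that generality. By Theorem 1.2, for linear equations the radius is the same for all $c\ge2$. When $c=1$ the equations do not interact, and we do not claim that the constant is optimal.

One can also regard $w(X)$ as the high-temperature expansion of a system of spins on a compact group. For such systems, analyticity criteria in terms of the total interaction at a site go back to Israel [Is76], who built on equations of Gruber and Merlini, and to Holley and Stroock [HS76]. These works anticipate that a bound of order $1/r$ need not involve $c$. The contribution of Theorem 1.2 is the exact radius.

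**(1.3) The complexity of $w(X)$.** We say that $W$ approximates $w(X)$ *within relative error* $\epsilon\in(0,1)$ if $W=e^z w(X)$ for some $|z|\le\epsilon$. Running times count arithmetic operations and random draws, and we assume $n\ge2$.

**(1.4) Theorem.** *Let $r$, $A$ and $X$ be as in Theorem 1.2.*

1. *If all $|w_j|\le1/(r-1)$, a randomized algorithm approximates $w(X)$ within relative error $\epsilon$, with probability at least $3/4$, in expected time $O\bigl(n^3(m+n)\epsilon^{-2}\bigr)$. The implied constant is absolute.*
2. *Fix $0<\beta<1$. If all $|w_j|\le\beta/(r-1)$, a deterministic algorithm approximates $w(X)$ within relative error $\epsilon$ in time $m\,r^{O(\ln n-\ln\epsilon)}$. The implied constant depends only on $\beta$.*
3. *Fix $r\ge3$ and $\omega\in\mathbb C$ with rational real and imaginary parts and $|\omega|>1/(r-1)$. For $w_1=\dots=w_n=\omega$, it is NP-hard to approximate $|w(X)|$ within a factor of $2$, even if each column of $A$ has at most two non-zero entries.*

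The algorithm of [BR19] requires $|w_j|\le\beta/(r\sqrt c)$ with $\beta<0.46$ and takes $(rc)^{O(\ln n-\ln\epsilon)}$ time. We do not know whether Part (1) can be derandomized; see [YZ26] for results of this kind for spin systems on graphs.

**(1.5) Non-homogeneous systems.** Suppose that $X=\{x\in\{0,1\}^n: Ax=b\}$ and that one point $(\eta_1,\dots,\eta_n)\in X$ is known. Following Section 1.4 of [BR19], change the sign of each column $j$ with $\eta_j=1$. The solution set of the resulting homogeneous system has weight

$$\sum_{(\xi_1,\dots,\xi_n)\in X}\ \prod_{j:\ \xi_j\ne\eta_j}w_j. \tag{1.5.1}$$

Hence Theorems 1.2 and 1.4 apply to this sum.

**(1.6) Codes.** For an integer $\kappa\ge2$ and $X\subset(\mathbb Z/\kappa\mathbb Z)^n$, we again define $w(X)$ by (1.1.1). Let $\kappa_0$ be the smallest prime divisor of $\kappa$, and let

$$\tau=\frac{\kappa_0}{\kappa_0-2}\ln\frac{\kappa_0}2\quad\text{if }\kappa_0>2,\qquad\tau=1\quad\text{if }\kappa_0=2.$$

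Note that $\tau\ge\max\{1,\ln(\kappa_0/2)\}$.

**(1.7) Theorem.** *Let $A$ be an $m\times n$ integer matrix with at most $r\ge2$ non-zero entries in each row, and let $X=\{x\in(\mathbb Z/\kappa\mathbb Z)^n: Ax\equiv0 \bmod\kappa\}$.*

1. *We have $w(X)\ne0$ provided*
$$|w_j|\le\frac{\tau}{\kappa(r-1)}\quad\text{and}\quad|w_j|<\frac1{\kappa-1}\quad\text{for all }j.$$
*For all $\kappa$ and $r$, this radius is optimal up to an absolute constant factor.*
2. *If $\kappa=2$ and $r\ge3$, then $w(X)\ne0$ provided*
$$|w_j|\le\tan\frac{\pi}{4(r-1)}\quad\text{for all }j,$$
*and this radius cannot be increased.*

Theorem 1.6 of [BR19] gives the radius $0.46/((\kappa-1)r\sqrt c)$. For even subgraphs of a graph with equal weights, that is, for the Ising model, the radius in Part (2) is due to Galanis, Goldberg and Herrera-Poyatos [G+22], and the constant $\pi/4$ goes back to [HS76]. For graphs, where $c=2$, Patel, Regts and Stam [P+23] improved it to $(1-o(1))/(r-1)$. Part (2) shows that no improvement is possible for general binary codes with arbitrary weights.

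**Organization.** Section 2 lists some applications. In Section 3 we prove the key inequality, which says that forcing some variables to equal $1$ rather than $0$ never increases the modulus of the sum over the remaining variables. Theorems 1.2 and 1.7 are proved in Section 4, and Theorem 1.4 in Section 5.

## 2. Applications in combinatorics

The encodings below are those of Section 2 of [BR19]. Only the ranges of the parameters are new.

**(2.1) Perfect matchings in hypergraphs.** Let $M_0$ be a perfect matching of a hypergraph with vertex degrees at most $\Delta$, where $\Delta\ge3$, and edges of size at most $k$. Perfect matchings are the 0-1 solutions of the equations $\sum_{e\ni v}x_e=1$, one for each vertex $v$. By Section 1.5, the sum

$$\sum_M\omega^{|M\triangle M_0|} \tag{2.1.1}$$

over all perfect matchings $M$ is non-zero and can be approximated in randomized polynomial time for $|\omega|\le1/(\Delta-1)$. The range in [BR19] is $|\omega|\le0.45/(\Delta\sqrt k)$; see also [C+22].

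If all edges have the same size, then $|M\setminus M_0|=|M_0\setminus M|$. We may then give the edges of $M_0$ weight $1/2$ and the other edges weight $2\omega^2$ in (1.5.1). Corollary 3.3 below shows that (2.1.1) is non-zero for $|\omega|\le1/\sqrt{2(\Delta-1)}$. For $k$-partite hypergraphs, Barvinok [Ba19] obtained the larger range $|\omega|<1/\sqrt{\Delta-1}$.

**(2.2) The hard-core model.** Let $G$ be a biregular bipartite graph with degrees $d_1<d_2$, and let $p_G$ be its independence polynomial. By Section 2.2 of [BR19], $p_G(\mu^{-d_1-d_2})$ is an explicit non-zero multiple of $w(X)$ for a system with $r=3$ and weights $\mu^2$ and $\mu^{d_2-d_1}$. Hence $p_G(\lambda)$ is non-zero and can be approximated in randomized polynomial time for
$$|\lambda|\ge2^{d_1+d_2}.$$
The bound in [BR19] is $(6.7\sqrt{d_2})^{d_1+d_2}$.

**(2.3) The ferromagnetic Potts model.** Let $G=(V,E)$ be a connected graph such that $H_1(G;\mathbb Z)$ is generated by a given family of cycles of length at most $r$. By Section 2.5 of [BR19], the partition function with $\kappa$ colors at inverse temperature $J$ is $\kappa e^{J|E|}w(X)$, where $X$ is a code with one equation for each cycle of the family and all weights are $e^{-J}$. Theorem 1.7 and the algorithm of Section 5.3 apply for every fixed $J>\ln(\kappa(r-1))$, however many of the cycles pass through an edge.

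## 3. Expanding along a violated equation

**(3.1) Partial sums.** Let $A=(a_{ij})$ be a real $m\times n$ matrix with columns $a_1,\dots,a_n$. For $S\subset[n]$ put $a(S)=\sum_{j\in S}a_j$. For disjoint $S,U\subset[n]$ define

$$Z(S,U)=\sum_{\substack{T\subset U\\ a(S)+a(T)=0}}\ \prod_{j\in T}w_j\qquad\text{and}\qquad Z(U)=Z(\emptyset,U).$$

Thus the variables in $S$ are set to $1$, those in $U$ are free, and the rest are set to $0$. We have $Z(\emptyset)=1$, $Z([n])=w(X)$ and

$$Z(U\cup\{j\})=Z(U)+w_jZ(\{j\},U)\quad\text{for }j\notin U. \tag{3.1.1}$$

For each entry $a_{ij}\ne0$, we split the weight of the other variables of the $i$-th equation according to sign:

$$p_{ij}=\sum_{k:\ a_{ik}a_{ij}<0}|w_k|,\qquad q_{ij}=\sum_{k\ne j:\ a_{ik}a_{ij}>0}|w_k|.$$

**(3.2) Theorem.** *Suppose that*
$$p_{ij}(1+q_{ij})\le1\quad\text{whenever }a_{ij}\ne0. \tag{3.2.1}$$
*Then $|Z(S,U)|\le|Z(U)|$ for all disjoint $S,U\subset[n]$.*

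Condition (3.2.1) holds if $p_{ij}+q_{ij}\le1$, since then $p_{ij}(1+q_{ij})\le1-q_{ij}^2$.

**(3.3) Corollary.** *If (3.2.1) holds and all $|w_j|<1$, then*
$$|Z(U)|\ge\prod_{j\in U}(1-|w_j|)>0\quad\text{for all }U\subset[n].$$

The proof starts from two familiar ideas. One is induction on the set of free variables, as in Dobrushin [Do96]. The other is branching on a violated equation, as in the search for short codewords of Dumer, Kovalev and Pryadko [D+17]. The exact constant comes from a further observation: a solution that uses some variable of a real equation must use one of each sign.

**(3.4) Notation.** Let $S$ and $U$ be disjoint, with $a(S)\ne0$. Let $i$ be the first index for which the $i$-th coordinate of $a(S)$ is non-zero, and let $\sigma=\pm1$ be the sign of that coordinate. List the elements $j\in U$ with $\sigma a_{ij}<0$ as $j_1,\dots,j_s$, and the elements $k\in U$ with $\sigma a_{ik}>0$ as $k_1,\dots,k_t$. There is also some $j_0\in S$ with $\sigma a_{ij_0}>0$. Hence, if the $i$-th row has at most $r$ non-zero entries, then

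$$s+t\le r-1. \tag{3.4.1}$$

For $0\le g\le s$ and $0\le h\le t$, let

$$U_{g,h}=U\setminus\{j_1,\dots,j_g,k_1,\dots,k_h\},$$
$$D(g,h)=\{(e,f)\in[s]\times[t]:\ e\le g\ \text{ or }\ f\le h\}.$$

For $g\ge1$, put $S_{g,0}=S\cup\{j_g\}$, and put $S_{g,h}=\{j_g,k_h\}$ if $h\ge1$. The sets $S_{g,h}$ and $U_{g,h}$ are disjoint, and $|U_{g,h}|<|U|$.

**(3.5) Lemma.** *In this notation,*
$$Z(S,U)=\sum_{g=1}^sw_{j_g}Z(S_{g,0},U_{g,0}), \tag{3.5.1}$$
*and for all $0\le g\le s$ and $0\le h\le t$,*
$$Z(U_{g,h})=Z(U)-\sum_{(e,f)\in D(g,h)}w_{j_e}w_{k_f}Z(S_{e,f},U_{e,f}). \tag{3.5.2}$$

*Proof.* If $T\subset U$ and $a(S)+a(T)=0$, the $i$-th equation forces $T$ to contain some $j_g$. Grouping the sets $T$ by the smallest such $g$ gives (3.5.1).

The difference $Z(U)-Z(U_{g,h})$ is the total weight of the sets $T\subset U$ with $a(T)=0$ and $T\not\subset U_{g,h}$. Such a set contains a variable of the $i$-th equation. As it satisfies that equation, it contains both some $j_e$ and some $k_f$. Choose $e$ and $f$ smallest possible. Then $(e,f)\in D(g,h)$ and $T=S_{e,f}\cup T'$, where $T'\subset U_{e,f}$ and $a(S_{e,f})+a(T')=0$. Conversely, every such triple $(e,f,T')$ arises from exactly one such set $T$. This proves (3.5.2). ∎

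**(3.6) Proof of Theorem 3.2.** We use induction on $|U|$. If $a(S)=0$, then $Z(S,U)=Z(U)$. If $a(S)\ne0$ and $U=\emptyset$, then $Z(S,U)=0$. In the remaining case, use the notation of Section 3.4 and let

$$p=\sum_{g=1}^s|w_{j_g}|,\qquad q=\sum_{h=1}^t|w_{k_h}|,\qquad M=\max_{0\le g\le s,\ 0\le h\le t}|Z(U_{g,h})|.$$

Since $p\le p_{ij_0}$ and $q\le q_{ij_0}$, condition (3.2.1) gives $p\le1-pq$. By the induction hypothesis,
$$|Z(S_{g,h},U_{g,h})|\le|Z(U_{g,h})|\le M\quad\text{whenever }g\ge1.$$

Therefore (3.5.1) gives $|Z(S,U)|\le pM$. Applying (3.5.2) to a pair $(g,h)$ that attains the maximum gives $M\le|Z(U)|+pqM$. Consequently,

$$|Z(S,U)|\ \le\ pM\ \le\ (1-pq)M\ \le\ |Z(U)|.\qquad∎$$

**(3.7) Proof of Corollary 3.3.** By (3.1.1) and Theorem 3.2, we have $|Z(U\cup\{j\})|\ge(1-|w_j|)\,|Z(U)|$ for $j\notin U$. Starting from $Z(\emptyset)=1$, add the elements one at a time. ∎

## 4. Proofs of Theorems 1.2 and 1.7

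From now on we write $d=r-1$ and $\mathbf i=\sqrt{-1}$.

**(4.1) Proof of Theorem 1.2.** If all $|w_j|\le1/d$, then $p_{ij}+q_{ij}$ is a sum of at most $d$ numbers not exceeding $1/d$. So (3.2.1) holds, and Part (1) follows from Corollary 3.3.

For Part (2), take the complete rooted $d$-ary tree of depth $k$. Introduce a variable $\xi_v$ for each vertex, and for each non-leaf vertex $v$ impose the equation

$$\xi_v=\sum_{u\text{ is a child of }v}\xi_u. \tag{4.1.1}$$

Each equation has $r$ variables. The root variable occurs in one equation, and every other variable in at most two. If $\xi_v=0$, all children of $v$ have value $0$, and if $\xi_v=1$, exactly one child has value $1$. So the non-zero solutions are the indicators of the $d^k$ paths from the root to a leaf. With all weights equal to $\omega$,

$$w(X)=1+\omega(d\omega)^k.$$

The zeros of this polynomial have modulus $d^{-k/(k+1)}$, which tends to $1/d$ as $k\to\infty$. ∎

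**(4.2) Proof of Theorem 1.7: absence of zeros.** Signs are not available modulo $\kappa$, so we add the variables of a violated equation one at a time. All vectors and matrix entries in this proof are taken modulo $\kappa$. Let $\lambda=\max_j|w_j|$. In both parts of the theorem, $(\kappa-1)\lambda<1$.

For $U\subset[n]$ and $b\in(\mathbb Z/\kappa\mathbb Z)^m$, let $Z_b(U)$ be the weight of the set of vectors $x$ supported in $U$ with $b+Ax=0$. Then

$$Z_b(U\cup\{j\})=Z_b(U)+w_j\sum_{\xi=1}^{\kappa-1}Z_{b+\xi a_j}(U)\quad\text{for }j\notin U. \tag{4.2.1}$$

Let $H(U)$ be the group generated by the columns $a_j$ with $j\notin U$. We prove by induction on $|U|$ that

$$Z_0(U)\ne0\quad\text{and}\quad|Z_b(U)|\le|Z_0(U)|\quad\text{for all }b\in H(U). \tag{4.2.2}$$

This is clear for $U=\emptyset$. Otherwise pick $j\in U$. By (4.2.1) and the induction hypothesis,
$$|Z_0(U)|\ge\bigl(1-(\kappa-1)\lambda\bigr)|Z_0(U\setminus\{j\})|>0.$$

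Now let $b\in H(U)$ have a coordinate $b_i\ne0$. Then $a_{ij}\ne0$ for some $j\notin U$. Hence the elements $j\in U$ with $a_{ij}\ne0$ can be listed as $j_1,\dots,j_s$ with $s\le d$. For $0\le l\le s$, put $U_l=U\setminus\{j_{l+1},\dots,j_s\}$ and

$$t_l=\max\left\{\frac{|Z_{b'}(U_l)|}{|Z_0(U_l)|}:\ b'\in H(U_l),\ b'_i\ne0\right\}.$$

We have $t_0=0$, and $t_l\le1$ for $l<s$ by the induction hypothesis. It remains to show that $t_s\le1$.

Fix $l<s$, and let $j=j_{l+1}$ and $g=\gcd(a_{ij},\kappa)$. Since $g$ is a proper divisor of $\kappa$, we have $g\le\kappa/\kappa_0$. As $\xi$ runs over $1,\dots,\kappa-1$, the $i$-th coordinate of $b'+\xi a_j$ vanishes at most $g$ times, and that of $\xi a_j$ vanishes exactly $g-1$ times. If $b'\in H(U_{l+1})$, all these vectors lie in $H(U_l)$.

Apply (4.2.1) to $U_l$ and $j$. Bound each partial sum whose index has $i$-th coordinate zero by $|Z_0(U_l)|$, and each of the others by $t_l|Z_0(U_l)|$. We obtain $t_{l+1}\le B/C$, where

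$$B=t_l+\lambda\bigl(g+(\kappa-1-g)t_l\bigr),\qquad C=1-\lambda\bigl(g-1+(\kappa-g)t_l\bigr)\ge1-(\kappa-1)\lambda>0.$$

*Part (2).* Here $\kappa=2$ and $g=1$, so $t_{l+1}\le(t_l+\lambda)/(1-\lambda t_l)$. Thus $\arctan t_{l+1}\le\arctan t_l+\arctan\lambda$. It follows that $\arctan t_s\le d\arctan\lambda\le\pi/4$, so $t_s\le1$.

*Part (1).* Let $y_l=t_l/(1+t_l)$, so that $y_l\le1/2$ for $l<s$. Since $B+C=1+t_l+\lambda(1-t_l)\ge1+t_l$, we have

$$y_{l+1}\le\frac B{B+C}\le\frac B{1+t_l}=y_l+\lambda\bigl(g(1-2y_l)+(\kappa-1)y_l\bigr)\le y_l+\kappa\lambda\,\frac{1+(\kappa_0-2)y_l}{\kappa_0}.$$

The function
$$\Phi(y)=\int_0^y\frac{\kappa_0\,dv}{1+(\kappa_0-2)v}$$
is strictly increasing and concave, and $\Phi(1/2)=\tau$. Hence
$$\Phi(y_{l+1})\le\Phi(y_l)+\Phi'(y_l)(y_{l+1}-y_l)\le\Phi(y_l)+\kappa\lambda.$$
So $\Phi(y_s)\le d\kappa\lambda\le\tau$, which gives $y_s\le1/2$ and $t_s\le1$.

This proves (4.2.2). In particular, $w(X)=Z_0([n])\ne0$. ∎

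**(4.3) Proof of Theorem 1.7: optimality.** *Part (1).* Let all weights equal $\omega$. A single unconstrained variable gives $w(X)=1+(\kappa-1)\omega$, which has a zero of modulus $1/(\kappa-1)$.

Next, consider the single equation $(\kappa/\kappa_0)(\xi_1+\dots+\xi_r)\equiv0 \bmod\kappa$. Averaging over the $\kappa_0$-th roots of unity gives

$$\kappa_0\,w(X)=(1+(\kappa-1)\omega)^r+(\kappa_0-1)(1-\omega)^r.$$

This vanishes at
$$\omega=\frac{e^{\gamma/r}-1}{e^{\gamma/r}+\kappa-1},\qquad\text{where }\gamma=\ln(\kappa_0-1)+\pi\mathbf i.$$

If $r\ge|\gamma|$, then $|e^{\gamma/r}-1|\le2|\gamma|/r$ and $\operatorname{Re}e^{\gamma/r}>0$, so $|\omega|\le2|\gamma|/((\kappa-1)r)$. Thus for every $r$, one of the two systems has a zero of modulus at most $\min\{1,2|\gamma|/r\}/(\kappa-1)$. Since $|\gamma|\le\pi+\ln2+\ln(\kappa_0/2)\le5\tau$, the claim follows.

*Part (2).* Let $\rho>\tan(\pi/(4d))$, and choose $\phi$ with $\pi/4<d\phi<\pi/2$ and $\tan\phi<\rho$. Consider the system

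$$\xi_0+\xi_{i1}+\dots+\xi_{id}\equiv0 \bmod2\quad\text{for }i=1,\dots,c.$$

Give $\xi_0$ weight $w_0$, and give every other variable weight $\mathbf i\tan\phi$. The even subsets of a block of $d$ variables have total weight $\cos(d\phi)/\cos^d\phi$, and the odd subsets have total weight $\mathbf i\sin(d\phi)/\cos^d\phi$. Hence

$$w(X)=\left(\frac{\cos d\phi}{\cos^d\phi}\right)^c\bigl(1+w_0(\mathbf i\tan d\phi)^c\bigr).$$

As $\tan d\phi>1$, for large $c$ this vanishes at some $w_0$ with $|w_0|<\rho$. ∎

## 5. Approximating $w(X)$ up to the threshold

**(5.1) The idea of the algorithms.** Under the hypotheses of Corollary 3.3, the ratios $R(S,U)=Z(S,U)/Z(U)$ are defined and satisfy $|R(S,U)|\le1$. By (3.1.1),

$$w(X)=\prod_{j=1}^n(1+w_jF_j),\qquad\text{where }F_j=R(\{j\},[j-1]). \tag{5.1.1}$$

It therefore suffices to approximate each $F_j$ within a small additive error.

If $a(S)=0$, then $R(S,U)=1$. Otherwise use the notation of Section 3.4, and put $R_{g,h}=R(S_{g,h},U_{g,h})$ and $Q_{g,h}=Z(U_{g,h})/Z(U)$. Lemma 3.5 becomes

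$$R(S,U)=\sum_{g=1}^sw_{j_g}R_{g,0}Q_{g,0},\qquad Q_{g,h}=1-\sum_{(e,f)\in D(g,h)}w_{j_e}w_{k_f}R_{e,f}Q_{e,f}. \tag{5.1.2}$$

The randomized algorithm samples one term from the expansion of this recursion, in the manner of the von Neumann–Ulam method for linear systems. The deterministic algorithm truncates Taylor series, as in [Ba16].

**(5.2) Proof of Theorem 1.4, Part (1).** Decreasing $r$ if necessary, we assume that $3\le r\le n+2$. Let $u_j=dw_j$, so that $|u_j|\le1$. For a pair $(S,U)$ with $a(S)\ne0$, we now put $p=s/d$ and $q=t/d$. By (3.4.1), $p+q\le1$. Hence $pq\le1/4$ and

$$\theta:=1-\frac p{1-pq}\ \ge\ \frac{q^2}{1-pq}\ \ge\ 0. \tag{5.2.1}$$

Call a sequence $(g_0,h_0),\dots,(g_\ell,h_\ell)$ a *chain of length $\ell$* if $g_0\in[s]$, $h_0=0$, and $(g_\nu,h_\nu)\in D(g_{\nu-1},h_{\nu-1})$ for $\nu=1,\dots,\ell$. Repeatedly substituting the second identity of (5.1.2) into the first gives

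$$R(S,U)=\sum_{\ell\ge0}(-1)^\ell\sum_{\substack{\text{chains of}\\ \text{length }\ell}}w_{j_{g_0}}\prod_{\nu=1}^\ell w_{j_{g_\nu}}w_{k_{h_\nu}}\prod_{\nu=0}^\ell R_{g_\nu,h_\nu}. \tag{5.2.2}$$

Indeed, the terms of length $\ell$ have total modulus at most $p(pq)^\ell$, and the remainder after $\ell$ substitutions has modulus at most $p(pq)^\ell\max|Q_{g,h}|$.

*The estimator.* Define a random number $Y(S,U)$ by the following procedure, with the convention $0^0=1$.

1. If $a(S)=0$, return $1$.
2. With probability $\theta$, return $0$. With probability $p(pq)^\ell$, select the integer $\ell\ge0$. These probabilities add up to $1$.
3. Put $h_0=0$. Draw $g_0\in[s]$ and $(g_1,h_1),\dots,(g_\ell,h_\ell)\in[s]\times[t]$ uniformly and independently. If they do not form a chain, return $0$.
4. Make $\ell+1$ independent recursive calls, one after another, and return
$$(-1)^\ell u_{j_{g_0}}\prod_{\nu=1}^\ell u_{j_{g_\nu}}u_{k_{h_\nu}}\prod_{\nu=0}^\ell Y(S_{g_\nu,h_\nu},U_{g_\nu,h_\nu}).$$

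A given chain of length $\ell$ is drawn with probability $d^{-2\ell-1}$. By induction on $|U|$ and (5.2.2), the procedure terminates and

$$|Y(S,U)|\le1,\qquad\mathbf E\,Y(S,U)=R(S,U).$$

If any call returns $0$ in Step 2 or 3, the final output is $0$, so we halt the entire computation at that moment.

*The cost of one sample.* Let $L$ be the sum of all integers $\ell$ selected while computing $Y(\{j\},[j-1])$. Condition on the history up to Step 2 of some call. The expected contribution of that call to $L$ is

$$\sum_{\ell\ge0}\ell\,p(pq)^\ell=\frac{p^2q}{(1-pq)^2}\ \le\ \frac q{1-pq}\ \le\ \frac{dq^2}{1-pq}\ \le\ d\theta.$$

The first and last inequalities use (5.2.1), and the middle one holds because $dq=t$ is a non-negative integer. Here $\theta$ is the conditional probability that this call halts the computation in Step 2. At most one call halts the computation, so summing over the calls in order of execution gives $\mathbf E\,L\le d$.

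The executed calls form a rooted tree in which a call that selects $\ell$ has at most $\ell+1$ children. This tree has at most $L+1$ leaves. Each path from the root has at most $n$ vertices, because $|U|$ decreases along it. So the expected number of calls is at most $n(d+1)=nr$. If we pass the vector $a(S)$ to each call, a call costs $O(m+n+\ell)$ operations. One sample thus takes expected time $O(nr(m+n))$.

*Averaging.* Let $N=\lceil32n/((r-2)\epsilon^2)\rceil$. For each $j$, let $\widehat F_j$ be the mean of $N$ samples of $Y(\{j\},[j-1])$, with all samples independent. Output $W=\prod_j(1+w_j\widehat F_j)$. By (5.1.1),

$$\frac W{w(X)}=\prod_{j=1}^n(1+\delta_j),\qquad\text{where }\delta_j=\frac{w_j(\widehat F_j-F_j)}{1+w_jF_j}.$$

The $\delta_j$ are independent and have mean $0$. Since $|w_j/(1+w_jF_j)|\le1/(r-2)$, we have $\mathbf E|\delta_j|^2\le1/((r-2)^2N)\le\epsilon^2/(32n)$. Hence

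$$\mathbf E\left|\frac W{w(X)}-1\right|^2=\prod_{j=1}^n\bigl(1+\mathbf E|\delta_j|^2\bigr)-1\le e^{\epsilon^2/32}-1\le\frac{\epsilon^2}{16}.$$

With probability at least $3/4$, we have $|W/w(X)-1|\le\epsilon/2$, and then the relative error is at most $\epsilon$. Since $rN=O(n\epsilon^{-2})$, the $nN$ samples take expected time $O(n^3(m+n)\epsilon^{-2})$. ∎

**(5.3) Proof of Theorem 1.4, Part (2).** Replace each $w_j$ by $\zeta w_j$. By Theorem 3.2 and Corollary 3.3, each $F_j(\zeta)$ is holomorphic and bounded by $1$ in modulus for $|\zeta|\le1/\beta$. By Cauchy's estimates, its Taylor polynomial of degree $k-1$ approximates $F_j(1)$ within $\beta^k/(1-\beta)$. Every factor in (5.1.1) has modulus at least $1-\beta$. So the product has relative error at most $\epsilon$ once
$$\frac{\beta^k}{(1-\beta)^2}\le\frac{\epsilon}{2n},$$
which holds for some $k=O(\ln n-\ln\epsilon)$.

To compute $R(S,U)$ modulo $\zeta^k$ when $a(S)\neq0$, first compute recursively the at most $r^2$ series $R_{g,h}$ modulo $\zeta^{k-1}$. This precision suffices, because each of them is multiplied by a weight in (5.1.2). Starting from $Q_{g,h}=1$ and iterating the second identity of (5.1.2) $k$ times gives all $Q_{g,h}$ modulo $\zeta^k$. The first identity then gives $R(S,U)$.

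The recursion has depth at most $k$. It makes $r^{O(k)}$ calls, each of cost $O(m+n)+(rk)^{O(1)}$. The total time is $m\,r^{O(\ln n-\ln\epsilon)}$. ∎

The same method applies to codes when the numbers $w_j/\beta$ satisfy the hypotheses of Theorem 1.7. In the notation of Section 4.2, let $R_b(U)=Z_b(U)/Z_0(U)$. Then $R_0(U)=1$, while for $b_i\ne0$ we have $R_b(U_0)=0$ and

$$R_b(U_{l+1})=\frac{R_b(U_l)+w_j\sum_{\xi\ne0}R_{b+\xi a_j}(U_l)}{1+w_j\sum_{\xi\ne0}R_{\xi a_j}(U_l)},\qquad j=j_{l+1}.$$

So $R_b(U)$ modulo $\zeta^k$ is determined by at most $2\kappa r$ ratios modulo $\zeta^{k-1}$. Using (4.2.2) and the factorization $w(X)=\prod_j\bigl(1+w_j\sum_{\xi\ne0}R_{\xi a_j}([j-1])\bigr)$, we approximate $w(X)$ in time $m(\kappa r)^{O(\ln n-\ln\epsilon)}$.

**(5.4) Proof of Theorem 1.4, Part (3).** It is NP-hard to compute the largest size $\alpha(G)$ of an independent set in a 3-regular graph $G=(V,E)$; see Problem GT20 in [GJ79].

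Since $|d\omega|>1$, we can fix $k\ge1$ with $|\omega^2(d\omega)^k|\ge2$. Given $G$, choose $L=O(|V|)$ such that

$$\lambda=\omega^{10}\bigl(\omega^2(d\omega)^k\bigr)^L\quad\text{satisfies}\quad|\lambda|\ge2^{|V|+4}.$$

For each $v\in V$, introduce variables $y_{v,0},\dots,y_{v,L+3}$ and $x_{v,1},\dots,x_{v,L+3}$, subject to

$$y_{v,l-1}+y_{v,l}=2x_{v,l}\quad\text{for }l=1,\dots,L+3.$$

In a 0-1 solution, all these variables have a common value, which we call the value of $v$. Make each of $x_{v,1},\dots,x_{v,L}$ the root variable of its own copy of the tree system (4.1.1) of depth $k$. Assign the other three variables $x_{v,l}$ to the three edges $e$ at $v$, and rename them $x_{v,e}$. Finally, for each edge $e=\{v,v'\}$, introduce a variable $z_e$ and the equation

$$x_{v,e}+x_{v',e}=z_e.$$

This system has polynomial size, at most $r$ variables in each equation, and at most two equations containing each variable. The edge equations say exactly that the vertices of value $1$ form an independent set.

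A vertex of value $0$ contributes the factor $1$ to the weight. A vertex of value $1$ contributes $\omega^{L+4}$ from its variables $y_{v,l}$, then $(\omega(d\omega)^k)^L$ from its trees, and $\omega^6$ from the variables $x_{v,e}$ and $z_e$ of its three edges. The product of these factors is $\lambda$. Hence

$$w(X)=\sum_{I\subset V\text{ independent}}\lambda^{|I|}.$$

There are at most $2^{|V|}$ terms, and all terms of largest modulus are equal. Therefore

$$\tfrac12|\lambda|^{\alpha(G)}\le|w(X)|\le2^{|V|}|\lambda|^{\alpha(G)}.$$

An approximation of $|w(X)|$ within a factor of $2$ lies in the interval $\bigl[\tfrac14|\lambda|^{\alpha},\,2^{|V|+1}|\lambda|^{\alpha}\bigr]$ with $\alpha=\alpha(G)$. These intervals are disjoint for different integers $\alpha$, so the approximation determines $\alpha(G)$. ∎
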